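\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,algorithm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\bm{1}}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\hC}{\widehat{C}}

\begin{document}

\title{The Inexact Proximal Point Method for Optimal Transport:\\ Divergence, a Safe Step Size, and a Relative Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the inexact proximal point method for optimal transport (IPOT), which replaces each entropic proximal step by a fixed number $L$ of warm-started Sinkhorn sweeps. The usual choice $L=1$ coincides with Bregman Douglas--Rachford splitting. Whether the method converges for an arbitrary step size has been open since its introduction in 2018. We show that it does not. There is a problem with six sources and three targets on which, for every $L$ and every sufficiently large step size, the iterates generated from the standard start eventually stay a fixed distance from the feasible set. From a suitable positive start, this happens for every step size. We also prove two positive results, by treating the error of a sweep as a relative error that is charged partly to the current Bregman step and partly to the preceding one. First, IPOT converges for every $L$ below an explicit step size that depends on the cost only through its range. Second, a single-sweep variant governed by a verifiable relative criterion converges for every step size, with an $O(1/k)$ ergodic rate. For an $m\times n$ problem with costs in $[0,1]$, it finds an $\varepsilon$-optimal plan in $O(mn\log(n)/\varepsilon)$ operations.
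\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper is concerned with the discrete optimal transport (OT) problem
\begin{equation}\label{OT}
\OT:=\min_{P\in\mathcal{U}}~\langle C,P\rangle,\qquad
\mathcal{U}:=\big\{P\in\R^{m\times n}_+: P\one=\bm{a},~P^{\top}\one=\bm{b}\big\},
\end{equation}
where $\bm{a}\in\R^m$ and $\bm{b}\in\R^n$ are positive probability vectors, $m,n\geq2$, and $C$ is a nonconstant cost matrix. Problem \eqref{OT} is a basic tool in machine learning, imaging and statistics; see \cite{PC19} for an overview.

The most common approach to large instances is to add an entropy term and apply Sinkhorn's algorithm \cite{Cu13}. This leaves a bias, and removing it requires a regularization so small that the algorithm becomes slow and prone to underflow. The entropic proximal point method has no such bias. Given a step size $\eta>0$, it iterates
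\begin{equation}\label{PPA}
P^{k+1}=\mathop{\mathrm{argmin}}_{P\in\mathcal{U}}\big\{\eta\langle C,P\rangle+\D(P,P^k)\big\},
\end{equation}
where $\D$ is the Kullback--Leibler divergence. However, each subproblem is itself a matrix scaling problem. Xie et al.\ \cite{XWWZ} therefore proposed to make only $L$ Sinkhorn sweeps per subproblem, starting from the scaling found in the previous one. The resulting method is called IPOT. For the recommended choice $L=1$ it reads
\begin{equation}\label{IPOT1}
K=P^k\circ e^{-\eta C},\quad
\bm{u}^{k+1}=\frac{\bm{a}}{K\bm{v}^k},\quad
\bm{v}^{k+1}=\frac{\bm{b}}{K^{\top}\bm{u}^{k+1}},\quad
P^{k+1}=\mathrm{Diag}(\bm{u}^{k+1})\,K\,\mathrm{Diag}(\bm{v}^{k+1}).
\end{equation}
Ma, Xiao and Zhao \cite{MXZ25} later introduced Bregman Douglas--Rachford splitting (BDRS) and its entropic case, the alternating direction exponential multiplier method. For problem \eqref{OT}, these methods are exactly \eqref{IPOT1}, as shown by Chin and Schiffer \cite{CS26}; see also \cite{XM26} for a GPU implementation.

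Iteration \eqref{IPOT1} is observed to converge over a wide range of step sizes, but the available theory does not cover this range. The theorem in \cite{XWWZ} assumes that the subproblem errors are summable, as do later inexact frameworks such as \cite{YT22}, and this is not verified for a fixed $L$. One assumption in the analysis of \cite{MXZ25} fails for OT, and its authors report four years of unsuccessful attempts at the general case. The closest positive result that we know is due to Hou and Toh \cite{HT26}. They prove R-linear convergence of an entropic Bregman ADMM with a logarithmic multiplier update when the penalty is sufficiently large, which corresponds to a sufficiently small $\eta$; see Remark \ref{rek-HT}. Related annealing schemes without momentum are analyzed by Chizat \cite{Ch24} and by Lipinski and Buze \cite{LB26}. For their scheme, the latter authors prove that a subsequence converges to an optimal plan and give an example in which the whole sequence does not. To our knowledge, neither a proof nor a counterexample was available for IPOT with a general step size.

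We approach this question through an idea that Yang, Hu and Toh \cite{YHT24} developed for inexact Bregman proximal difference-of-convex algorithms. They first derive a descent inequality that contains the error explicitly, together with the Bregman distances in both directions. They then bound the error relative to either the current step or the preceding one, and in the second case they add the preceding step to the merit function. This suits IPOT because its warm start \emph{is} the preceding step of the dual potential. We use both kinds of bound at once and obtain the following results.
\begin{itemize}[leftmargin=8mm]
\item[(i)] If the warm start is linearized and the relative bound is enforced by a scalar test, one sweep per iteration gives convergence for \emph{every} step size (Theorem \ref{thm-r}). The test fails only finitely often, and never when $\eta$ times the range of $C$ is at most one. The resulting complexity has the same $\widetilde{O}(mn/\varepsilon)$ order as the extragradient methods in \cite{JST19,Li23}.
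\item[(ii)] Unmodified IPOT satisfies the relative bound automatically, for every $L$, below an explicit step size (Theorem \ref{thm-small}). This step size involves no gap or nondegeneracy constant of the linear program.
\item[(iii)] For unmodified IPOT the relative bound can break down when a column receives almost no mass. We construct a $6\times3$ problem on which this recurs forever, so that no cluster point of the iterates is even feasible (Theorem \ref{thm-div}). This settles the convergence question for IPOT, and for BDRS with a constant step size, in the negative.
\end{itemize}

Section \ref{sec-not} collects notation and facts on matrix scaling. Section \ref{sec-alg} states the two algorithms and their descent properties, and Section \ref{sec-conv} proves the convergence theorems. The counterexample occupies Section \ref{sec-div}, and Section \ref{sec-conc} concludes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
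\section{Notation and preliminaries}\label{sec-not}

The product $\circ$, quotients, powers, exponentials and logarithms of arrays are entrywise, and so are the norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$. We write $t^{\pm}:=\max\{\pm t,0\}$ for $t\in\R$, and $\osc$ for the largest entry minus the smallest. Put
\[
\omega:=\osc C,\qquad b_{\min}:=\min_jb_j,\qquad
\|\bm{z}\|_{\bm{b}}^2:=\sum_jb_jz_j^2,\qquad
V(\bm{z}):=\tfrac12\min_{t\in\R}\|\bm{z}-t\one\|_{\bm{b}}^2 .
\]
For nonnegative arrays of total mass one with $Q>0$, let $\D(P,Q):=\langle P,\log(P/Q)\rangle$, where $0\log0=0$. For a positive probability vector $\bm{c}$, define
\begin{equation}\label{defJ}
J(\bm{c}):=\D(\bm{c},\bm{b})+\D(\bm{b},\bm{c})=\sum_j(c_j-b_j)\log\frac{c_j}{b_j}\;\geq\;\|\bm{c}-\bm{b}\|_1^2 .
\end{equation}
Each summand is nonnegative, and the last bound is Pinsker's inequality applied twice.

A matrix with entries $\exp(\phi_i+\psi_j-\beta C_{ij})$ is called a \emph{$\beta$-scaling} with row potential $\bm{\phi}$ and column potential $\bm{\psi}$. For each $\beta\geq0$, the set $\mathcal{U}$ contains exactly one $\beta$-scaling $X_\beta$. As $\beta\to\infty$, it converges to the optimal solution $P^*$ of \eqref{OT} with the largest entropy \cite[Propositions 4.1 and 4.3]{PC19}.

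We fix an optimal dual pair $(\bm{f},\bm{g})$ with $f_i=\min_j(C_{ij}-g_j)$ and $g_j=\min_i(C_{ij}-f_i)$. Then $\osc\bm{g}\leq\omega$. After shifting $\bm{f}$ and $\bm{g}$ by opposite constants and setting $\hC_{ij}:=C_{ij}-f_i-g_j$, we have
\begin{equation}\label{dual}
\|\bm{g}\|_\infty\leq\omega/2,\qquad 0\leq\hC\leq2\omega,\qquad\langle\hC,P^*\rangle=0,\qquad
\OT=\langle\bm{a},\bm{f}\rangle+\langle\bm{b},\bm{g}\rangle .
\end{equation}
The next two elementary lemmas are proved in Appendix \ref{apd}.

\begin{lemma}\label{lem-stab}
If $Q$ is a $\beta$-scaling with $Q\one=\bm{a}$ and $Q^\top\one=\bm{c}$, then $\|Q-X_\beta\|_1\leq n\|\bm{c}-\bm{b}\|_1$.
\end{lemma}

\begin{lemma}\label{lem-decay}
For all $\beta\geq0$ and all $i,j$, we have $(X_\beta)_{ij}\leq mn\exp(-\beta\hC_{ij}/n)$.
\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{IPOT and a variant with a relative criterion}\label{sec-alg}

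Given a positive matrix $P$ and a vector $\bm{y}\in\R^n$, a \emph{sweep} from $(P,\bm{y})$ returns the triple $(Q,\bm{c},R)$ defined by
\begin{equation}\label{sweep}
Q_{ij}:=\frac{a_iP_{ij}e^{y_j-\eta C_{ij}}}{\sum_lP_{il}e^{y_l-\eta C_{il}}},\qquad
\bm{c}:=Q^\top\one,\qquad R:=Q\,\mathrm{Diag}(\bm{b}/\bm{c}).
\end{equation}
Thus $Q\one=\bm{a}$, $R^\top\one=\bm{b}$ and $\|R-Q\|_1=\|\bm{c}-\bm{b}\|_1$. Algorithm \ref{alg-IPOT} is the method of \cite{XWWZ} in this notation. For $L=1$ it is \eqref{IPOT1} with $\bm{v}^k=e^{\bm{y}^k}$.

\begin{algorithm}[ht]
\caption{IPOT with $L$ inner sweeps}\label{alg-IPOT}
\textbf{Input:} $\eta>0$, an integer $L\geq1$, a positive matrix $P^0$ and $\bm{y}^0\in\R^n$. The \emph{standard starts} are $P^0\in\{\one\one^\top,\bm{a}\bm{b}^\top\}$ with $\bm{y}^0=0$.\\[3pt]
\textbf{for} $k=0,1,2,\ldots$ \textbf{do}
\begin{itemize}[leftmargin=2cm]
\item[\textbf{Step 1}.] Set $\bm{y}^{k,0}=\bm{y}^k$. For $l=1,\ldots,L$, let $(Q^{k,l},\bm{c}^{k,l},R^{k,l})$ be the sweep from $(P^k,\bm{y}^{k,l-1})$ and set $\bm{y}^{k,l}=\bm{y}^{k,l-1}-\log(\bm{c}^{k,l}/\bm{b})$.
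\item[\textbf{Step 2}.] Set $P^{k+1}=R^{k,L}$ and $\bm{y}^{k+1}=\bm{y}^{k,L}$.
\end{itemize}
\end{algorithm}

Suppose that $P^0$ is a $\beta_0$-scaling; the standard starts have $\beta_0=0$. Then $P^k$ is a $\beta_k$-scaling with column potential $\bm{\psi}^k$, where
\begin{equation}\label{pot}
\beta_k=\beta_0+k\eta,\qquad\bm{\psi}^{k}=\bm{\psi}^{k-1}+\bm{y}^{k}.
\end{equation}
We use the same formulas to define $\beta_{-1}$ and $\bm{\psi}^{-1}$. Moreover, $Q^{k,l}$ is a $\beta_{k+1}$-scaling with column potential $\bm{\psi}^k+\bm{y}^{k,l-1}$.

Our variant is Algorithm \ref{alg-r}. It replaces $\log(\bm{c}/\bm{b})$ in the warm start by $\bm{c}/\bm{b}-\one$, keeps the warm start in a box, and damps the step if a relative criterion fails. Checking the criterion takes $O(n)$ operations, and no sweep is ever repeated. The vector $\bm{y}^k$ plays a role similar to that of the auxiliary sequence of Eckstein and Silva \cite{ES13}. Relative criteria for Bregman proximal methods go back to Solodov and Svaiter \cite{SS00}, and bounded or marginal-weighted dual steps appear in the primal--dual methods of \cite{CC22,Li23}.

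\begin{algorithm}[ht]
\caption{Single-sweep IPOT with a relative criterion (rIPOT)}\label{alg-r}
\textbf{Input:} $\eta>0$ and $1/\log3\leq\sigma<1$. Set $P^0=\bm{a}\bm{b}^\top$ and $\bm{y}^0=0$, and let $\Pi$ be the projection onto $\mathcal{B}:=[-\eta\omega/2,\eta\omega/2]^n$.\\[3pt]
\textbf{for} $k=0,1,2,\ldots$ \textbf{do}
\begin{itemize}[leftmargin=2cm]
\item[\textbf{Step 1}.] Let $(Q^k,\bm{c}^k,R^k)$ be the sweep from $(P^k,\bm{y}^k)$. Set $\bm{r}^k=\bm{c}^k/\bm{b}-\one$ and $\Delta^k=\bm{y}^k-\Pi(\bm{y}^k-\bm{r}^k)$.
\item[\textbf{Step 2}.] Set $\theta_k=1$ if
\[
\textbf{(RC)}\qquad\langle\bm{c}^k-\bm{b},\Delta^k\rangle-\tfrac12\|\Delta^k\|_{\bm{b}}^2\leq\sigma J(\bm{c}^k),
\]
and $\theta_k=2\sigma J(\bm{c}^k)/\|\bm{r}^k\|_{\bm{b}}^2$ otherwise.
\item[\textbf{Step 3}.] Set $\bm{y}^{k+1}=\Pi(\bm{y}^k-\theta_k\bm{r}^k)$. Obtain $P^{k+1}$ by rescaling the columns of $(P^k)^{1-\theta_k}\circ(R^k)^{\theta_k}$ so that their sums are $\bm{b}$.
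\end{itemize}
\end{algorithm}

The left side of (RC) is at most $\frac12\|\bm{r}^k\|_{\bm{b}}^2$, so $\theta_k\in(0,1)$ when (RC) fails. When it holds, $P^{k+1}=R^k$ as in IPOT. Both algorithms rest on the following counterpart of \cite[Lemma 3.1]{YHT24}.

\begin{lemma}[\textbf{Approximate descent of one sweep}]\label{lem-des}
Let $P>0$ satisfy $P^\top\one=\bm{b}$, let $(Q,\bm{c},R)$ be the sweep from $(P,\bm{y})$, and put $\bm{z}:=\bm{y}-\eta\bm{g}$. Then
\begin{align}
\D(P^*,R)-\D(P^*,P)&=-\eta\langle\hC,Q\rangle-\D(Q,P)-\D(\bm{b},\bm{c})+\langle\bm{c}-\bm{b},\bm{z}\rangle\label{des-eq}\\
&\leq-\eta\langle\hC,Q\rangle-J(\bm{c})+\langle\bm{c}-\bm{b},\bm{z}\rangle.\label{des}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{sweep}, there is a vector $\bm{\phi}$ with $\log(Q_{ij}/P_{ij})=\phi_i+z_j-\eta\hC_{ij}$. Pairing this relation with $P^*$ and with $Q$ gives
\[
\D(P^*,P)-\D(P^*,Q)=\langle\bm{a},\bm{\phi}\rangle+\langle\bm{b},\bm{z}\rangle,\qquad
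\D(Q,P)=\langle\bm{a},\bm{\phi}\rangle+\langle\bm{c},\bm{z}\rangle-\eta\langle\hC,Q\rangle .
\]
Also $\D(P^*,R)=\D(P^*,Q)-\D(\bm{b},\bm{c})$. These three identities yield \eqref{des-eq}. The log-sum inequality, applied to each column, gives $\D(Q,P)\geq\D(\bm{c},\bm{b})$ and hence \eqref{des}.
\end{proof}

The last term in \eqref{des} is the error due to inexactness. For IPOT it obeys a relative bound, provided that no column is short of mass.

\begin{lemma}[\textbf{Relative error bound for IPOT}]\label{lem-rel}
Let $\bm{c}\geq\bm{b}/2$ be a probability vector and suppose that $V(\bm{z})\leq\delta:=b_{\min}/800$. Then
\[
\langle\bm{c}-\bm{b},\bm{z}\rangle\leq\tfrac34J(\bm{c})+V(\bm{z})-V\big(\bm{z}-\log(\bm{c}/\bm{b})\big).
\]
\end{lemma}
\begin{proof}
Neither side changes when a constant is added to $\bm{z}$, so we may assume that $\langle\bm{b},\bm{z}\rangle=0$. Then $V(\bm{z})=\frac12\|\bm{z}\|_{\bm{b}}^2$ and $\|\bm{z}\|_\infty\leq1/20$. With $\bm{\xi}:=\log(\bm{c}/\bm{b})$, the bound $V(\bm{z}-\bm{\xi})\leq\frac12\|\bm{z}-\bm{\xi}\|_{\bm{b}}^2$ gives
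\[
\langle\bm{c}-\bm{b},\bm{z}\rangle+V(\bm{z}-\bm{\xi})-V(\bm{z})\leq\sum_jb_j(e^{\xi_j}-1-\xi_j)z_j+\tfrac12\|\bm{\xi}\|_{\bm{b}}^2 .
\]
The numbers $b_j(e^{\xi_j}-1-\xi_j)$ are nonnegative and add up to $\D(\bm{b},\bm{c})$, so the sum is at most $J(\bm{c})/20$. Since $(e^t-1)/t$ is increasing and $\xi_j\geq-\log2$, we have $\frac12\xi_j^2\leq(\log2)\,\xi_j(e^{\xi_j}-1)$. The last term is therefore at most $(\log2)J(\bm{c})$, and $\frac1{20}+\log2<\frac34$.
\end{proof}

For rIPOT, no such proviso is needed. For $\bm{w}\in\mathcal{B}$, define the merit function
\[
H_k(\bm{w}):=\D(P^*,P^k)+\tfrac12\|\bm{y}^k-\bm{w}\|_{\bm{b}}^2 .
\]

\begin{proposition}[\textbf{Properties of rIPOT}]\label{pro-r}
For every $k\geq0$, the iterates of Algorithm \ref{alg-r} have the following properties.
\begin{itemize}[leftmargin=9mm]
\item[{\rm(i)}] For all $\bm{w}\in\mathcal{B}$,
\[
H_{k+1}(\bm{w})\leq H_k(\bm{w})-\theta_k\big[\eta(\langle C,Q^k\rangle-\OT)-\langle\bm{c}^k-\bm{b},\bm{w}\rangle+(1-\sigma)J(\bm{c}^k)\big].
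\]
\item[{\rm(ii)}] {\rm(RC)} holds if $\eta\omega\leq1$ or if $\bm{c}^k\leq3\bm{b}$.
\item[{\rm(iii)}] If {\rm(RC)} fails, then $\theta_kJ(\bm{c}^k)\geq2b_{\min}$.
\end{itemize}
\end{proposition}
\begin{proof}
We omit the index $k$ from $\theta,Q,\bm{c},R,\bm{r},\Delta$ and write $J=J(\bm{c})$.

\textit{Statement (i)}. By H\"older's inequality, the column sums of $(P^k)^{1-\theta}\circ R^\theta$ are at most $\bm{b}$. The rescaling in Step 3 thus decreases no entry, and
\[
\D(P^*,P^{k+1})\leq(1-\theta)\D(P^*,P^k)+\theta\,\D(P^*,R).
\]
By \eqref{dual}, $\langle\hC,Q\rangle=\langle C,Q\rangle-\OT-\langle\bm{c}-\bm{b},\bm{g}\rangle$. Hence \eqref{des} gives
\begin{equation}\label{r1}
\D(P^*,P^{k+1})\leq\D(P^*,P^k)-\theta\big[\eta(\langle C,Q\rangle-\OT)+J\big]+\theta\langle\bm{c}-\bm{b},\bm{y}^k\rangle .
\end{equation}
Since $\mathcal{B}$ is a box, $\Pi$ is also the projection in the norm $\|\cdot\|_{\bm{b}}$. Its optimality condition can be written as
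\begin{equation}\label{r2}
\begin{aligned}
\theta\langle\bm{c}-\bm{b},\bm{y}^k-\bm{w}\rangle&\leq\tfrac12\|\bm{y}^k-\bm{w}\|_{\bm{b}}^2-\tfrac12\|\bm{y}^{k+1}-\bm{w}\|_{\bm{b}}^2\\
&\quad+\Big[\theta\langle\bm{c}-\bm{b},\bm{y}^k-\bm{y}^{k+1}\rangle-\tfrac12\|\bm{y}^k-\bm{y}^{k+1}\|_{\bm{b}}^2\Big].
\end{aligned}
\end{equation}
If (RC) holds, the bracket is at most $\sigma\theta J$. Otherwise it is at most $\frac12\theta^2\|\bm{r}\|_{\bm{b}}^2$, which equals $\sigma\theta J$. Combining \eqref{r1} and \eqref{r2} proves the statement.

\textit{Statement (ii)}. We have $J=\sum_jb_jr_j\log(1+r_j)$, so it suffices to show that
\[
r_j\Delta_j-\tfrac12\Delta_j^2\leq\frac{r_j\log(1+r_j)}{\log3}\qquad\text{for all }j.
\]
If $r_j\leq2$, the left side is at most $r_j^2/2$, and the inequality follows because $t/\log(1+t)$ is increasing on $(-1,\infty)$. If $r_j>2$ and $\eta\omega\leq1$, then $|\Delta_j|\leq1$, so the left side is at most $r_j$ and the inequality holds again.

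\textit{Statement (iii)}. By statement (ii), $\bar r:=\max_jr_j>2$. The same monotonicity gives $\|\bm{r}\|_{\bm{b}}^2\leq J\bar r/\log(1+\bar r)$, while $J\geq b_{\min}\bar r\log(1+\bar r)$. Therefore $\theta J=2\sigma J^2/\|\bm{r}\|_{\bm{b}}^2\geq2\sigma b_{\min}\log^2(1+\bar r)\geq2b_{\min}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convergence analysis}\label{sec-conv}

\subsection{Convergence of rIPOT for every step size}

To obtain a feasible plan, we use the rounding procedure of \cite{AWR17}. Given $Q>0$ with row sums $\bm{a}$ and column sums $\bm{c}$, let $Q':=Q\,\mathrm{Diag}(\min\{\one,\bm{b}/\bm{c}\})$ and
\[
\mathrm{Round}(Q):=Q'+\frac{(\bm{a}-Q'\one)(\bm{b}-Q'^\top\one)^\top}{\|\bm{a}-Q'\one\|_1}\in\mathcal{U},
\]
where the fraction is zero if $\bm{c}=\bm{b}$. This relocates a mass of $\frac12\|\bm{c}-\bm{b}\|_1$, so it raises the cost by at most $\frac\omega2\|\bm{c}-\bm{b}\|_1$.

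\begin{theorem}[\textbf{Global convergence of rIPOT}]\label{thm-r}
Let $\eta>0$ be arbitrary and put $\Gamma:=\log n+\eta^2\omega^2/8$. Then Algorithm \ref{alg-r} has the following properties.
\begin{itemize}[leftmargin=9mm]
\item[{\rm(i)}] The number $N_0$ of iterations at which {\rm(RC)} fails is at most $\Gamma/(2(1-\sigma)b_{\min})$. If $\eta\omega\leq1$, then $N_0=0$.
\item[{\rm(ii)}] The whole sequence $\{P^k\}$ converges to $P^*$.
\item[{\rm(iii)}] For $N>N_0$, the average $\bar Q^N:=\sum_{k<N}\theta_kQ^k/\sum_{k<N}\theta_k$ satisfies
\[
\langle C,\mathrm{Round}(\bar Q^N)\rangle-\OT\leq\frac{\Gamma}{\eta(N-N_0)} .
\]
\end{itemize}
\end{theorem}
\begin{proof}
The quantity $\D(P^*,\bm{a}\bm{b}^\top)$ is a mutual information and is at most $\log n$. Hence $H_0(\bm{w})\leq\Gamma$ for all $\bm{w}\in\mathcal{B}$.

\textit{Statement (i)}. Take $\bm{w}=\eta\bm{g}\in\mathcal{B}$ in Proposition \ref{pro-r}(i). The first two terms in the bracket then combine to $\eta\langle\hC,Q^k\rangle\geq0$, so
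\begin{equation}\label{sumJ}
(1-\sigma)\sum_{k\geq0}\theta_kJ(\bm{c}^k)\leq\Gamma .
\end{equation}
The statement now follows from Proposition \ref{pro-r}(ii) and (iii).

\textit{Statement (ii)}. For large $k$ we have $\theta_k=1$ and $P^{k+1}=R^k$. Thus $\bm{c}^k\to\bm{b}$ by \eqref{sumJ} and \eqref{defJ}. By induction, $P^k$ is an $(\eta\sum_{i<k}\theta_i)$-scaling, so $Q^k$ is a $\beta'_k$-scaling with $\beta'_k\to\infty$. For large $k$, Lemma \ref{lem-stab} gives
\[
\|P^{k+1}-P^*\|_1\leq(n+1)\|\bm{c}^k-\bm{b}\|_1+\|X_{\beta'_k}-P^*\|_1\to0 .
\]

\textit{Statement (iii)}. Let $\bar{\bm{c}}$ be the vector of column sums of $\bar Q^N$. Sum Proposition \ref{pro-r}(i) over $k<N$ with $\bm{w}=-\frac{\eta\omega}2\,\mathrm{sign}(\bar{\bm{c}}-\bm{b})$ to get
\[
\langle C,\bar Q^N\rangle-\OT+\frac\omega2\|\bar{\bm{c}}-\bm{b}\|_1\leq\frac{\Gamma}{\eta\sum_{k<N}\theta_k}\leq\frac{\Gamma}{\eta(N-N_0)} .
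\]
The left side bounds the optimality gap of the rounded plan.
\end{proof}

In particular, with $\eta=1/\omega$, an $\varepsilon$-optimal feasible plan is obtained after $\lceil(\log n+\frac18)\omega/\varepsilon\rceil$ sweeps, whatever the marginals are.

\subsection{Convergence of IPOT below an explicit step size}

To apply Lemma \ref{lem-rel}, we need a merit function that is small from the outset. We therefore measure the distance to the exact proximal iterates $X_{k\eta}$ instead of the distance to $P^*$.

\begin{theorem}[\textbf{A safe step size for IPOT}]\label{thm-small}
Let $L\geq1$ and suppose that
\begin{equation}\label{safe}
\eta\,\omega\leq\frac{b_{\min}}{4800\,L\,n^3\Lambda},\qquad\text{where}\quad\Lambda:=\log\frac{3200\,L\,m^2n^3}{b_{\min}} .
\end{equation}
Then the sequence $\{P^k\}$ generated by Algorithm \ref{alg-IPOT} from a standard start converges to $P^*$.
\end{theorem}
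\begin{proof}
Write $\kappa:=\eta\omega$, $\delta:=b_{\min}/800$, $X^k:=X_{k\eta}$, $\bm{z}^{k,l}:=\bm{y}^{k,l}-\eta\bm{g}$ and $J_{k,l}:=J(\bm{c}^{k,l})$. For $k\geq2$, define
\[
e_k:=\D(X^k,P^k),\qquad e_{k,l}:=\D(X^{k+1},R^{k,l}),\qquad E_k:=Le_k+V(\bm{y}^k-\eta\bm{g}).
\]
Since $P^*$ and $X_\beta$ have the same marginals, every $\beta$-scaling $P$ of mass one satisfies
\begin{equation}\label{pyth}
\D(X_\beta,P)=\D(P^*,P)-\D(P^*,X_\beta).
\end{equation}
The matrix $R^{k,l+1}$ arises from $R^{k,l}$ by normalizing the rows and then the columns. These operations lower $\D(X^{k+1},\cdot)$ by $\D(\bm{a},R^{k,l}\one)$ and $\D(\bm{b},\bm{c}^{k,l+1})$, respectively. Hence $e_{k+1}=e_{k,L}\leq e_{k,l}$ for all $l$. The rest of the proof has three steps.

\textit{Step 1: descent with a summable drift}. For a suitable warm start, the sweep from $X^k$ returns $Q=R=X^{k+1}$. Subtract \eqref{des-eq} for that sweep from \eqref{des} for the $l$-th sweep of iteration $k$. By \eqref{pyth}, this gives
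\begin{equation}\label{s1}
e_{k,l}\leq e_k+\D(X^{k+1},X^k)+\eta\langle\hC,X^{k+1}-Q^{k,l}\rangle-J_{k,l}+\langle\bm{c}^{k,l}-\bm{b},\bm{z}^{k,l-1}\rangle .
\end{equation}
Let $\tau_k:=\min\{2\kappa,n\Lambda/k\}$, and let $\chi_k$ be the sum of $\eta\hC_{ij}X^k_{ij}$ over the entries with $k\eta\hC_{ij}>n\Lambda$. All other entries satisfy $\eta\hC_{ij}\leq\tau_k$. Thus, by Lemma \ref{lem-stab} and \eqref{defJ},
\[
\eta\langle\hC,X^{k+1}-Q^{k,l}\rangle\leq\chi_{k+1}+\tfrac n2\tau_{k+1}\sqrt{J_{k,l}}\leq\chi_{k+1}+\tfrac12n^2\tau_{k+1}^2+\tfrac18J_{k,l}.
\]
With $\rho_k:=\D(X^{k+1},X^k)+\chi_{k+1}+\frac12n^2\tau_{k+1}^2$, inequality \eqref{s1} yields
\begin{equation}\label{s2}
e_{k,l}\leq e_k+\rho_k-\tfrac78J_{k,l}+\langle\bm{c}^{k,l}-\bm{b},\bm{z}^{k,l-1}\rangle .
\end{equation}

We bound the three parts of $\sum_k\rho_k$. First, $\D(X^{k+1},X^k)+\D(X^k,X^{k+1})=\eta\langle C,X^k-X^{k+1}\rangle$, which telescopes to at most $\kappa$. Second, by Lemma \ref{lem-decay}, an entry with $x:=\eta\hC_{ij}\in(0,2\kappa]$ contributes to $\sum_k\chi_k$ at most
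\[
\frac{mn\,x\,e^{-\Lambda}}{1-e^{-x/n}}\leq mn(n+x)e^{-\Lambda}\leq2mn^2e^{-\Lambda}.
\]
Third, $\sum_{k\geq1}\tau_k^2\leq\int_0^\infty\min\{2\kappa,n\Lambda/t\}^2\,dt=4\kappa n\Lambda$. Altogether,
\begin{equation}\label{s3}
\sum_{k\geq2}\rho_k\leq\kappa+2m^2n^3e^{-\Lambda}+2n^3\Lambda\kappa .
\end{equation}

\textit{Step 2: the initial value}. A $\beta$-scaling with column sums $\bm{b}$ satisfies $\osc(\bm{\psi}-\log\bm{b})\leq\beta\omega$. Likewise, one with row sums $\bm{a}$ satisfies $\osc(\bm{\phi}-\log\bm{a})\leq\beta\omega$. By \eqref{pot}, it follows that $\osc\bm{y}^2\leq3\kappa$, so $V(\bm{y}^2-\eta\bm{g})\leq2\kappa^2\leq\kappa$. Since $P^2$ has the same row potential as $Q^{1,L}$, both bounds apply to $P^2$ as well as to $X^2$. Hence $\osc\log(X^2/P^2)\leq8\kappa$. Both matrices have mass one, so $e_2\leq8\kappa$. Using \eqref{s3}, \eqref{safe} and $n^3\Lambda\geq10$, we obtain
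\begin{equation}\label{s4}
E_2+L\sum_{k\geq2}\rho_k\leq3Ln^3\Lambda\kappa+2Lm^2n^3e^{-\Lambda}\leq\delta .
\end{equation}

\textit{Step 3: the relative bound persists}. We claim that if $E_k+L\rho_k\leq\delta$, then
\begin{equation}\label{s5}
e_{k,l}+V(\bm{z}^{k,l})+\tfrac18J_{k,l}\leq V(\bm{z}^{k,l-1})+e_k+\rho_k,\qquad l=1,\ldots,L .
\end{equation}
Suppose that \eqref{s5} holds for all indices below $l$. Summing over them gives $V(\bm{z}^{k,l-1})\leq E_k+L\rho_k\leq\delta$. Let $\bm{z}$ be $\bm{z}^{k,l-1}$ shifted so that $\langle\bm{b},\bm{z}\rangle=0$. Then $\|\bm{z}\|_\infty\leq1/20$. The Gibbs variational inequality and the bound $e^t\leq1+t+t^2$ for $|t|\leq1$ give
\[
2\langle\bm{c}^{k,l}-\bm{b},\bm{z}\rangle\leq\D(\bm{c}^{k,l},\bm{b})+\log\langle\bm{b},e^{2\bm{z}}\rangle\leq J_{k,l}+8\delta .
\]
Insert this into \eqref{s2} and use $e_{k,l}\geq0$ and $e_k+\rho_k\leq\delta$. We get $\frac38J_{k,l}\leq5\delta$, that is, $J_{k,l}\leq b_{\min}/60$. A coordinate with $c^{k,l}_j<b_j/2$ would contribute more than $\frac12b_j\log2$ to $J_{k,l}$, so $\bm{c}^{k,l}\geq\bm{b}/2$. Lemma \ref{lem-rel} therefore applies, and together with \eqref{s2} it proves \eqref{s5}.

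Summing \eqref{s5} over $l$ gives $E_{k+1}+\frac18\sum_lJ_{k,l}\leq E_k+L\rho_k$. By \eqref{s4} and induction, this holds for every $k\geq2$. Hence $J_{k,L}\to0$, and Lemma \ref{lem-stab} gives $\|P^{k+1}-X^{k+1}\|_1\leq(n+1)\sqrt{J_{k,L}}\to0$. Since $X^k\to P^*$, the theorem follows.
\end{proof}

\begin{remark}[\textbf{Comments on the relation to Bregman ADMM}]\label{rek-HT}
Consider the scheme that normalizes the rows of $P\circ e^{-\eta C-Y}$ to get $Q$, normalizes the columns of $Q\circ e^{Y}$ to get the new $P$, and adds $\log(Q/P)$ to the multiplier $Y$. Started at $Y=0$, it is IPOT with $L=1$ and $Y_{ij}=-y_j$. We therefore attribute the convergence for $L=1$ and sufficiently small $\eta$ to Hou and Toh \cite{HT26}, who also obtain a linear rate. Theorem \ref{thm-small} gives no rate. Its purpose is the explicit bound \eqref{safe}, which covers every $L$ and is uniform in $\bm{a}$ and in all costs of a given range.
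\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A counterexample for IPOT}\label{sec-div}

We now show that a restriction on the step size in Theorem \ref{thm-small} is unavoidable. Given $M\geq100$ and $F\geq8$, put $p:=e^{-F}$ and
\begin{equation}\label{inst}
C=\begin{pmatrix}
0&10M&-M\\ M+50&0&10M\\ 10M&50&0\\
0&10M&10M\\ M+50.5&0&10M\\ 10M&52&0
\end{pmatrix},\qquad
\bm{a}=\begin{pmatrix}1/3-p\\1/3-p\\1/3-p\\p\\p\\p\end{pmatrix},\qquad
\bm{b}=\begin{pmatrix}1/2\\1/4\\1/4\end{pmatrix}.
\end{equation}

\begin{theorem}[\textbf{Divergence of IPOT}]\label{thm-div}
There exist $M$, a rational $p$ and $\eta_0>0$ such that the following statements hold for problem \eqref{inst} and every $L\geq1$.
\begin{itemize}[leftmargin=9mm]
\item[{\rm(i)}] For every $\eta\geq\eta_0L$, Algorithm \ref{alg-IPOT} with either standard start satisfies
\begin{equation}\label{fail}
\liminf_{k\to\infty}\|P^k\one-\bm{a}\|_1\geq\frac17\qquad\text{and}\qquad\liminf_{k\to\infty}\,\langle C,P^k\rangle\leq\OT-\frac M6 .
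\end{equation}
\item[{\rm(ii)}] For every $\eta>0$, there are a positive $P^0$ and a vector $\bm{y}^0$ for which \eqref{fail} holds.
\end{itemize}
\end{theorem}

The idea is as follows. By \eqref{pot}, the three column potentials move like particles with inertia. A column that loses all of the first three rows is pushed up with a force of about $F$ per sweep, whereas the column that took its mass is pushed down only with a force of order one. This imbalance feeds a rotation in which the columns starve one another in turn. The last three rows limit the speed of the rotation and make it stable.

\subsection{A limiting impact system}

Column indices are taken modulo $3$. Define
\[
\bm{\gamma}:=(-M,\,M+50,\,50),\qquad(d_1,d_2,d_3):=(+\infty,\,\tfrac12,\,2).
\]
For $j\in\{1,2,3\}$, row $j$ has cost $0$ in column $j$ and cost $\gamma_j$ in column $j-1$. We write $j'$ for the $j$-th of the last three rows. It has cost $0$ in column $j$ and, if $j\neq1$, cost $\gamma_j+d_j$ in column $j-1$. All other costs equal $10M$. The \emph{gaps} of a $\beta$-scaling with column potential $\bm{\psi}$ are
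\[
x_j:=\psi_j-\psi_{j-1}+\beta\gamma_j,\qquad\text{so that}\quad x_1+x_2+x_3=100\beta .
\]

\begin{lemma}\label{lem-force}
Let $\beta>0$, and let $Q$ be a $\beta$-scaling with row sums $\bm{a}$, column sums $\bm{c}$ and gaps satisfying $\|\bm{x}\|_\infty\leq2M\beta$. Then $|\log(b_j/c_j)-\mu_j|\leq4$, where
\[
\mu_j:=\min\big\{x_j^-,~x_{j+1}^+,~F+(x_j+d_j\beta)^-\big\}.
\]
\end{lemma}
\begin{proof}
Let $G_{ij}:=\max_l(\psi_l-\beta C_{il})-(\psi_j-\beta C_{ij})$, so that $\frac13a_ie^{-G_{ij}}\leq Q_{ij}\leq a_ie^{-G_{ij}}$. We have $\osc\bm{\psi}\leq\|\bm{x}\|_\infty+(M+50)\beta\leq4M\beta$. Since each row contains a zero cost,
\begin{equation}\label{big}
G_{ij}\geq6M\beta\geq x_j^-\qquad\text{whenever }C_{ij}=10M .
\end{equation}
The remaining values in column $j$ are $x_j^-$ in row $j$, $x_{j+1}^+$ in row $j+1$ (modulo $3$), and $(x_j+d_j\beta)^-$ in row $j'$. For $j\neq3$ there is also row $(j+1)'$, with value $(x_{j+1}+d_{j+1}\beta)^+\geq x_{j+1}^+$. The first three masses lie in $[\frac14,1]$ and the last three equal $e^{-F}$. Hence $\frac1{12}e^{-\mu_j}\leq c_j\leq6e^{-\mu_j}$, and the claim follows from $\frac14\leq b_j\leq1$.
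\end{proof}

By a \emph{run} we mean Algorithm \ref{alg-IPOT} applied to \eqref{inst} from a $\beta_0$-scaling with $\beta_0\geq0$. Let $\bm{x}^k$ be the gaps determined by $(\bm{\psi}^k,\beta_k)$. Given a unit of length $\ell>0$, set
\begin{equation}\label{scale}
h:=\sqrt{\frac{LF}\ell},\qquad\bm{u}^k:=\frac{\bm{x}^k}\ell,\qquad\dot{\bm{u}}^k:=\frac{\bm{u}^k-\bm{u}^{k-1}}h,\qquad s^k:=\frac{\beta_k}\ell,\qquad\nu:=\frac\eta{\ell h}.
\end{equation}
Then $s^{k+1}=s^k+\nu h$. By \eqref{pot}, iteration $k$ first moves to the predicted point $\bm{u}^k+h\dot{\bm{u}}^k$ and then makes $L$ sweeps with $\beta=\beta_{k+1}$, ending at $\bm{u}^{k+1}$. By Lemma \ref{lem-force}, a sweep made at a point with $\|\bm{u}\|_\infty\leq2Ms^{k+1}$ changes $u_j$ by
\begin{equation}\label{incr}
\frac{h^2}L\cdot\frac{\mu_j-\mu_{j-1}+\epsilon_j}F,\qquad\text{where}\quad|\epsilon_j|\leq8 .
\end{equation}

We next describe the limit of these dynamics as $F\to\infty$ and $h\to0$. It is a second-order analogue of the low-temperature limit of Sinkhorn's algorithm studied by Wang \cite{W26}. Let $\alpha_j(\bm{u}):=1$ if $u_j<0<u_{j+1}$, and $\alpha_j(\bm{u}):=0$ otherwise.

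\begin{definition}[\textbf{Regular path}]\label{def-path}
Let $s(t)=\bar s+\bar\nu t$ with $\bar s>0$ and $\bar\nu\geq0$. A continuous curve $\bm{u}:[0,t_*]\to\R^3$ with $u_1+u_2+u_3=100s$ is a regular path with clock $s$ if it consists of finitely many quadratic pieces and satisfies the following conditions.
\begin{itemize}[leftmargin=9mm]
\item[{\rm(i)}] Except at finitely many \emph{impact times} in $(0,t_*)$, the curve is $C^1$ and $u_j>-d_js$ for all $j$.
\item[{\rm(ii)}] Where no coordinate vanishes and there is no impact, $\ddot u_j=\alpha_j(\bm{u})-\alpha_{j-1}(\bm{u})$. Where $u_j=0$, we have $\dot u_j\neq0$.
\item[{\rm(iii)}] At an impact time $t$, no coordinate vanishes, and exactly one index $j$ satisfies $u_j=-d_js$. For this index, $u_{j+1}>0$ and $\dot u_j(t-)<-d_j\bar\nu=\dot u_j(t+)$, while $\dot u_{j-1}$ is continuous.
\end{itemize}
\end{definition}

\begin{lemma}[\textbf{Runs follow regular paths}]\label{lem-track}
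Consider a sequence of runs in which $M,F,L,\eta$, the unit $\ell$ and a starting index $k_0$ may all vary, with $F\to\infty$ and $h\to0$. Let $\bm{u}$ be a regular path with $\|\bm{u}\|_\infty\leq\frac32Ms$ for every $M$ in the sequence, and suppose that
\[
(\bm{u}^{k_0},\dot{\bm{u}}^{k_0},s^{k_0},\nu)\to(\bm{u}(0),\dot{\bm{u}}(0),\bar s,\bar\nu).
\]
Put $k_*:=k_0+\lfloor t_*/h\rfloor$. Then $\max_{k_0\leq k\leq k_*}\|\bm{u}^k-\bm{u}((k-k_0)h)\|_\infty\to0$ and $\dot{\bm{u}}^{k_*}\to\dot{\bm{u}}(t_*)$.
\end{lemma}
\begin{proof}
Assign the time $(k-k_0)h$ to the index $k$. The discrete clocks converge uniformly to $s$. Divide $[0,t_*]$ into short intervals centered at the impact times and closed intervals without impacts. On each interval, we assume that positions and velocities converge at the left end. We show that positions converge uniformly and that velocities converge at the right end.

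\textit{Case 1: an interval without impacts}. Choose $\varrho>0$ such that, at each time $t$, the conditions $u_j>-d_js$ and $\|\bm{u}\|_\infty<2Ms$ hold within distance $3\varrho$ of $\bm{u}(t)$. Stop each run when its distance from the path first exceeds $\varrho$. For late members of the sequence, induction over the sweeps shows that until then
\[
0\leq\mu_j\leq F,\qquad\|\dot{\bm{u}}^{k+1}-\dot{\bm{u}}^k\|_\infty\leq2h .
\]
Indeed, the first bound gives the second by \eqref{incr}. The second keeps the velocities bounded, so the predicted point and the subsequent inner points lie within $O(h)$ of $\bm{u}^k$, where the first bound holds.

By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which the stopping times converge, and the positions and velocities converge uniformly up to that time to a $C^1$ curve $\tilde{\bm{u}}$ and its derivative. Note that $F/\ell\leq h^2\to0$. Thus, on a compact interval where no coordinate of $\tilde{\bm{u}}$ vanishes, eventually $\mu_j=F\alpha_j(\tilde{\bm{u}})$ in every sweep. By \eqref{incr}, $\tilde{\bm{u}}$ satisfies the differential equation in Definition \ref{def-path}(ii) there.

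Suppose that $\tilde{\bm{u}}$ and $\bm{u}$ have the same position and velocity at some time. Every vanishing coordinate has nonzero velocity, so both curves have the same strict signs just after this time. They then have the same constant acceleration and continue to agree. Consequently $\tilde{\bm{u}}=\bm{u}$. In particular, late members of the sequence are never stopped, and the claim follows.

\textit{Case 2: a short interval around an impact of index $j$ at time $t_0$}. Put $z:=u_j+d_js$. In a small neighborhood of the impact point, $-u_j$ and $u_{j+1}$ are bounded below by a positive constant and $|z|$ is less than half of that constant. For late members of the sequence, we have there $\mu_{j-1}=\mu_{j+1}=0$ and $\mu_j=F+\ell z^-$. By \eqref{incr}, a sweep replaces $z$ by the positive number $z^++(1+o(1))h^2/L$. So, as long as the run stays in this neighborhood,
\begin{equation}\label{impact}
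z^{k+1}=\max\{z^k+h\dot z^k,\,0\}+(1+o(1))h^2,\qquad\dot u^{k+1}_{j-1}=\dot u^k_{j-1}+o(h),
\end{equation}
where $\dot z^k:=(z^k-z^{k-1})/h$ and the errors are uniform in $k$. The first relation has the form of the Paoli--Schatzman scheme for an inelastic impact \cite{PS02}. It implies that $z^k>0$ and
\[
\dot z^{k+1}=\max\{\dot z^k,\,-z^k/h\}+(1+o(1))h .
\]

Let $k$ be the first index with $z^k+h\dot z^k<0$. Until then, \eqref{impact} discretizes $\ddot z=1$, whose solution crosses zero at $t_0$ with negative velocity. Hence the time of $k$ is $t_0+o(1)$. At the next index, $z^{k+1}=(1+o(1))h^2$ and $\dot z^k\leq\dot z^{k+1}\leq2h$. It follows that $-o(h)\leq\dot z^{k+2}\leq4h$ and $0<\dot z^{k+3}\leq6h$, while $z^{k+3}=O(h^2)$. From then on the prediction is positive, so $z$ follows $\frac12(t-t_0)^2$ up to $o(1)$ in both position and velocity.

Meanwhile $u_{j-1}$ is affine up to $o(1)$ in position and velocity, and $u_{j+1}$ is determined by the sum of the coordinates. This is the motion prescribed by Definition \ref{def-path}. These estimates are valid up to any exit from the neighborhood, and they place the predicted and inner points within $o(1)$ of the path. Hence no exit occurs.
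\end{proof}

\subsection{A trapping region}

For an index $k$ with $\beta_k>0$, define
\[
\bm{\zeta}^k:=\Big(\frac{u_1^k}{s^k},\ \frac{u_3^k}{s^k},\ \frac{\dot u_2^k}{\sqrt{s^k}},\ \frac{\dot u_3^k}{\sqrt{s^k}}\Big),\qquad
h_k:=\frac h{\sqrt{s^k}},\qquad\nu_k:=\frac\nu{\sqrt{s^k}} .
\]
By \eqref{scale}, these quantities do not depend on $\ell$, and $h_k$ and $\nu_k$ decrease with $k$. We define $\bm{\zeta}(t)$ along a regular path by the same formula. The trapping region is the box
\[
\mathcal{K}:=[1,3]\times[10,70]\times[\tfrac34,\tfrac54]\times[\tfrac34,\tfrac94].
\]

\begin{lemma}[\textbf{One rotation}]\label{lem-cycle}
Let $s\equiv1$. Every point of $\mathcal{K}$ is the initial value $\bm{\zeta}(0)$ of a regular path with $t_*>0$ and $\bm{\zeta}(t_*)\in\mathrm{int}\,\mathcal{K}$. Along this path, $\|\bm{u}\|_\infty\leq107$, and at every time at least two coordinates are positive.
\end{lemma}
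\begin{proof}
Initially all coordinates are positive. Write the initial velocity as $(-r,q,w)$, where $q\in[\frac34,\frac54]$, $w\in[\frac34,\frac94]$ and $r=q+w\in[\frac32,\frac72]$. The motion is affine when all coordinates are positive. When only $u_j$ is negative, we have $\ddot u_j=1$ and $u_{j-1}$ stays affine, even through an impact. During such an excursion $u_{j+1}\geq100-u_{j-1}$. So it is enough to check that $u_{j-1}$ stays in $(0,100)$.

\textit{Stage 1}. The coordinate $u_1$ reaches zero within time $3/r$, and it returns to zero with speed $r$ after a further time $2r$. Its minimum is $-r^2/2>-7$. Meanwhile $u_3$ increases to at most $70+w(3/r+2r)<89$. The final velocity is $(r,-r-w,w)$.

\textit{Stage 2}. The coordinate $u_2$ reaches zero within time $100/(r+w)$. Since $r+w>1$, it reaches $-\frac12$ with negative velocity within one more unit of time. After the impact it returns to zero in time $1$, with speed $1$. Meanwhile $u_1$ increases from $0$ to at most
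\[
\frac{100r}{r+w}+2r\leq\frac{800}{11}+7<80 .
\]
The final velocity is $(r,1,-r-1)$.

\textit{Stage 3}. The coordinate $u_3$ reaches zero within time $100/(r+1)\leq40$. Since $r+1>2$, it reaches $-2$ with negative velocity within two more units of time. After the impact it returns to zero in time $2$, with speed $2$. Meanwhile $u_2$ increases from $0$ to at most $44$. The final velocity is $(-3,1,2)$, and $u_1\in[56,100]$.

\textit{Stage 4}. Follow the affine motion until $u_1=2$. At that time $u_3\in[36,66]$, so $\bm{\zeta}=(2,u_3,1,2)\in\mathrm{int}\,\mathcal{K}$.

All zeros above are crossed with nonzero velocity, so the path is regular. At any time at most one coordinate is nonpositive, and it exceeds $-7$. This gives $\|\bm{u}\|_\infty\leq107$.
\end{proof}

\begin{proposition}[\textbf{Trapping property}]\label{pro-trap}
There is an absolute constant $\delta_0>0$ with the following property. If a run satisfies $\bm{\zeta}^k\in\mathcal{K}$ and $\max\{1/F,h_k,\nu_k\}\leq\delta_0$ for some $k$, then it satisfies \eqref{fail}.
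\end{proposition}
\begin{proof}
We claim that, for small $\delta_0$, the hypothesis yields an index $k'>k$ such that
\begin{equation}\label{return}
\bm{\zeta}^{k'}\in\mathcal{K}\qquad\text{and}\qquad\|P^i\one-\bm{a}\|_1\geq\tfrac17\quad\text{for }k<i\leq k' .
\end{equation}
Suppose not. Then there is a sequence of runs and indices $k$ with $\bm{\zeta}^k\in\mathcal{K}$ and $1/F,h_k,\nu_k\to0$ for which no such $k'$ exists. We may assume that $\bm{\zeta}^k$ converges. Choose $\ell=\beta_k$, so that $s^k=1$, $h=h_k$, $\nu=\nu_k$ and $\ell=LF/h^2\to\infty$. The entries of $\bm{u}^k$ add up to $100$ and those of $\dot{\bm{u}}^k$ to $100\nu$, so both vectors converge. Lemma \ref{lem-track} applies to the path of Lemma \ref{lem-cycle}, because $107\leq\frac32M$. Hence $\bm{\zeta}^{k_*}\in\mathcal{K}$ for late members of the sequence.

By compactness, the second largest coordinate of the path is bounded below by some $2\varrho>0$. Thus, eventually, for each $i\in(k,k_*]$ there is a $j$ with $x^i_j,x^i_{j+1}\geq\varrho\ell$. Normalize the rows of $P^i$ to have sums $\bm{a}$, and let $\tilde{\bm{c}}$ be the resulting column sums. These two gaps and \eqref{big} show that column $j$ receives all but $o(1)$ of row $j$, and only $o(1)$ from each of the other two among the first three rows. The last three rows have total mass $3p\to0$. So $\tilde c_j=\frac13+o(1)$, uniformly in $i$. Since $P^i$ has column sums $\bm{b}$,
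\[
\|P^i\one-\bm{a}\|_1\geq\|\tilde{\bm{c}}-\bm{b}\|_1\geq2|\tilde c_j-b_j|\geq\tfrac16-o(1).
\]
Therefore $k'=k_*$ eventually satisfies \eqref{return}. This contradiction proves the claim.

As $h_k$ and $\nu_k$ decrease, the claim can be applied again at $k'$, and so on indefinitely. This proves the first part of \eqref{fail}.

At the infinitely many indices with $\bm{\zeta}^k\in\mathcal{K}$, every gap lies in $[\beta_k,100\beta_k]$. All entries of $P^k$ with nonzero cost are then at most $e^{-\beta_k}$, so $\langle C,P^k\rangle\to0$ along these indices. On the other hand, the pair $(-M,0,0,-M,0,0)$, $(M,0,0)$ is feasible for the dual of \eqref{OT} and has value $M/6$. Thus $\OT\geq M/6$, which proves the second part.
\end{proof}

\subsection{Reaching the trapping region from a standard start}

\begin{lemma}[\textbf{The initial path}]\label{lem-launch}
Let $s(t)=1+t$. For all sufficiently large $M$, there is a regular path with
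\begin{equation}\label{init}
\bm{u}(0)=\bm{\gamma}+\tfrac12(1,-1,0),\qquad\dot{\bm{u}}(0)=\bm{\gamma}+(1,-1,0),
\end{equation}
which satisfies $\|\bm{u}\|_\infty\leq\frac32Ms$, $s(t_*)>2M$ and $\bm{\zeta}(t_*)\in\mathrm{int}\,\mathcal{K}$.
\end{lemma}
\begin{proof}
All asymptotic statements in this proof refer to $M\to\infty$.

\textit{Stage 1}. For $1\leq s\leq2M$, the path is $\bm{u}=s\bm{\gamma}+\frac12s^2(1,-1,0)$. Here $u_1\leq0$, $u_2,u_3\geq50s$ and $\|\bm{u}\|_\infty\leq(M+50)s$. The stage ends at $(0,100M,100M)$ with velocity $(M,50-M,50)$.

\textit{Stage 2}. After a time $100+o(1)$ of affine motion, $u_2$ reaches zero. After a further time $1+o(1)$ it reaches $-s/2$, while $u_1$ and $u_3$ are both $(100+o(1))M$. This is an impact of index $2$, and the new velocity is $(M,-\frac12,100.5-M)$.

Now $u_2+s/2$ grows from rest with unit acceleration, until $u_3$ reaches zero a time $100+o(1)$ later. Then $u_2,u_3<0<u_1$, and the acceleration is $(-1,0,1)$. After a further time $4+o(1)$, the coordinate $u_3$ reaches $-2s$ with velocity $-M+O(1)$. This is an impact of index $3$, at a clock value $s_2=2M+O(1)$. Just after it, $u_3+2s$ and its derivative vanish, whereas $u_2+s/2$ and its derivative are positive and $O(1)$.

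\textit{Stage 3}. From here on, measure $\bm{u}$ and $s$ in units of $s_2$, and time in units of $\sqrt{s_2}$. This changes neither the equations nor $\bm{\zeta}$. On bounded time intervals the clock is now $1+o(1)$, and the path starts at $(102.5,-\frac12,-2)+o(1)$ with velocity $o(1)$.

The coordinate $u_3$ rises with unit acceleration and reaches zero at time $2+o(1)$, with speed $2+o(1)$. Meanwhile $u_2+s/2$ is positive, increasing and $o(1)$. Next we have $u_2<0<u_3$, and the acceleration is $(0,1,-1)$. After a time $1+o(1)$, during which $u_3$ keeps increasing, $u_2$ reaches zero. At this moment
\[
\bm{u}=(98.5,\,0,\,1.5)+o(1),\qquad\dot{\bm{u}}=(-2,1,1)+o(1).
\]
Follow the affine motion for a further time $48.25$. It ends with $\bm{\zeta}=(2,\,49.75,\,1,\,1)+o(1)$, which lies in $\mathrm{int}\,\mathcal{K}$ for large $M$.

Every zero above is crossed with nonzero velocity, so the path is regular. In Stages 2 and 3 we have $u_1\geq0$, $u_2\geq-s/2$ and $u_3\geq-2s$, so $\|\bm{u}\|_\infty\leq103s\leq\frac32Ms$.
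\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-div}]
Let $\delta_0$ be as in Proposition \ref{pro-trap}. Fix $M$ so large that Lemma \ref{lem-launch} applies and $(2M)^{-1/2}\leq\delta_0$.

\textit{Statement (i)}. For a run with a standard start, choose $\ell=\eta^2/(LF)$. Then
\[
h=\frac{LF}\eta,\qquad\nu=1,\qquad s^k=kh,\qquad\dot{\bm{u}}^0=\bm{\gamma},\qquad\|\bm{u}^0\|_\infty\leq\frac{\log2}\ell\leq h^2 .
\]
Assume that $h\leq1$ and put $k_0:=\lfloor1/h\rfloor$. We claim that, for $1\leq k\leq k_0$, every point visited in the iteration producing $\bm{u}^k$ satisfies
\[
\|\bm{u}-s^k\bm{\gamma}\|_\infty\leq\big(1+k(k+1)\big)h^2\leq3s^k .
\]
At any such point, $-u_1,u_2,u_3\geq47h\geq F/\ell$ and $\|\bm{u}\|_\infty\leq2Ms^k$. Hence $(\mu_1,\mu_2,\mu_3)=(F,0,0)$. By \eqref{incr}, each sweep then moves the point by at most $2h^2/L$, and each iteration changes the velocity by at most $2h$. The claim follows by induction over the sweeps. It also shows that
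\[
\dot{\bm{u}}^{k+1}-\dot{\bm{u}}^k=h\big((1,-1,0)+O(1/F)\big)\qquad\text{for }k<k_0 .
\]

Consider any sequence of such runs with $F\to\infty$ and $h\to0$, where $L$ is arbitrary. Then $s^{k_0}\to1$, and $(\bm{u}^{k_0},\dot{\bm{u}}^{k_0})$ converges to the data in \eqref{init}. By Lemmas \ref{lem-track} and \ref{lem-launch}, late members of the sequence have an index $k$ with $\bm{\zeta}^k\in\mathcal{K}$ and $s^k\geq2M$. Since the sequence was arbitrary, there is a $\delta_1\in(0,\min\{\delta_0,\frac18\}]$, independent of $L$, such that this index exists whenever $1/F\leq\delta_1$ and $h\leq\delta_1$.

Fix a rational $p$ with $F=\log(1/p)\geq1/\delta_1$, and set $\eta_0:=F/\delta_1$. If $\eta\geq\eta_0L$, then $h\leq\delta_1$. At the index just found, $h_k\leq h\leq\delta_0$ and $\nu_k\leq(2M)^{-1/2}\leq\delta_0$. Proposition \ref{pro-trap} now gives \eqref{fail}.

\textit{Statement (ii)}. Keep $M$ and $p$. Given $\eta$ and $L$, choose $\beta_0$ so large that $h_0=\sqrt{LF/\beta_0}$ and $\nu_0=\eta/\sqrt{LF\beta_0}$ are at most $\delta_0$. The choice of $\bm{\psi}^0$ allows any values of $x_1^0$ and $x_3^0$. The choice of $\bm{y}^0$ allows any values of the last two entries of $\bm{x}^0-\bm{x}^{-1}$. We can therefore arrange $\bm{\zeta}^0\in\mathcal{K}$ with $P^0_{ij}=\exp(\psi^0_j-\beta_0C_{ij})$, and Proposition \ref{pro-trap} applies.
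\end{proof}

\begin{remark}[\textbf{Comments on special costs and marginals}]
The residual bound in \eqref{fail} also occurs in the two most common settings. For squared Euclidean costs, take the unit vectors of $\R^3$ as targets and the rows of $-C/2$ as sources, and project the sources orthogonally onto the plane through the targets. The squared distances differ from $C$ by a constant in each row, which does not affect \eqref{sweep}. So IPOT fails on a quadratic transport problem in the plane.

For uniform marginals, let $N$ be a common denominator of the entries of $\bm{a}$ and $\bm{b}$, and split each row and column into identical copies of mass $1/N$. The iterates started from $\one\one^\top$ are constant on blocks, and for $k\geq1$ their block sums are the iterates for \eqref{inst} started from $\bm{a}\bm{b}^\top$. So IPOT fails on an $N\times N$ assignment problem.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
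\section{Conclusions}\label{sec-conc}

We have shown that no fixed number of inner sweeps makes IPOT convergent for all step sizes. In particular, Bregman Douglas--Rachford splitting with the entropy kernel and a constant step size can fail on a linear program. Convergence does hold when the error of each sweep is controlled relative to the current and preceding steps. This control is automatic below the step size \eqref{safe}, and Algorithm \ref{alg-r} enforces it for every step size without additional sweeps.

The constants in Theorem \ref{thm-div} come from limiting arguments and have not been computed, and the theorem says nothing about how often divergence occurs on typical data. We also do not know whether the right side of \eqref{safe} can be replaced by an absolute constant.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Proofs of the lemmas in Section \ref{sec-not}}\label{apd}

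\subsection{Proof of Lemma \ref{lem-stab}}
Write $Q_{ij}=(X_\beta)_{ij}e^{\phi_i+\psi_j}$, and order the columns so that $\psi_1\leq\cdots\leq\psi_n$. Each row of $Z:=Q-X_\beta$ sums to zero, and its signs are nondecreasing in $j$. Hence the tails $\sum_{l>j}Z_{il}$, $1\leq j<n$, are nonnegative, and the largest of them equals $\frac12\sum_l|Z_{il}|$. Therefore
\[
\tfrac12\|Z\|_1\leq\sum_{j<n}\sum_i\sum_{l>j}Z_{il}=\sum_{j<n}\sum_{l>j}(c_l-b_l)\leq\tfrac n2\|\bm{c}-\bm{b}\|_1 .
\]
This proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem-decay}}
The bound is trivial if $\hC_{ij}=0$. Otherwise $P^*_{ij}=0$. The matrix $Z:=X_\beta-P^*$ has zero row and column sums. By repeatedly subtracting an alternating cycle in its support, we can write $Z$ as a sum of at most $mn$ positively weighted simple cycles of the bipartite graph, whose signs agree with those of $Z$. One of the cycles through $(i,j)$ has weight $w\geq(X_\beta)_{ij}/(mn)$.

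Let $\mathcal{E}_+$ and $\mathcal{E}_-$ be its positive and negative edges. Each set has at most $n$ elements, and $(i,j)\in\mathcal{E}_+$. On $\mathcal{E}_+$ we have $1\geq X_\beta\geq w$. On $\mathcal{E}_-$ we have $P^*>0$ and hence $\hC=0$. Row and column potentials cancel around the cycle, so
\[
w^n\leq\prod_{e\in\mathcal{E}_+}(X_\beta)_e=\exp\Big(-\beta\sum_{e\in\mathcal{E}_+}\hC_e\Big)\prod_{e\in\mathcal{E}_-}(X_\beta)_e\leq e^{-\beta\hC_{ij}} .
\]
Taking $n$-th roots proves the lemma. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
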